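# Optimal transfer inequalities for systems of linear forms

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Fix positive integers $m,n$ with $d=m+n\ge3$, and consider a real matrix $\Theta$ with $n$ rows and $m$ columns. Throughout, $\Theta\mathbf x\notin\mathbf Z^n$ for every non-zero $\mathbf x\in\mathbf Z^m$. A transfer inequality compares the approximation properties of $\Theta$ with those of its transpose $\Theta^{\mathsf T}$. Two exponents measure these properties.

**Definition 1.** *The exponent $\omega(\Theta)$, resp. $\hat\omega(\Theta)$, is the supremum of the numbers $w$ such that*
$$0<|\mathbf x|\le X,\qquad |\Theta\mathbf x-\mathbf y|\le X^{-w}$$
*has a solution in $\mathbf Z^m\times\mathbf Z^n$ for arbitrarily large $X$, resp. for all large $X$.*

By Dirichlet's theorem, $m/n\le\hat\omega(\Theta)\le\omega(\Theta)$. The known lower bounds for $\omega(\Theta^{\mathsf T})$ are the following.

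**Theorem G.** *If $\alpha=\hat\omega(\Theta)$ and $\beta=\omega(\Theta)$ are finite, then $\omega(\Theta^{\mathsf T})$ is at least each of*
$$\frac{n\beta+n-1}{(m-1)\beta+m},\qquad \frac{(n-1)(1+\beta)-(1-\alpha)}{(m-1)(1+\beta)+(1-\alpha)},\qquad \frac{(n-1)(1+\beta^{-1})-(\alpha^{-1}-1)}{(m-1)(1+\beta^{-1})+(\alpha^{-1}-1)}.$$

The first bound is Dyson's extension [3] of Khintchine's transference principle. For a single row or column, the other two form the main theorem of Bugeaud and Laurent [1], obtained earlier by Laurent [6] when $d=3$. Bugeaud and Laurent asked for an extension to all matrices, and Theorem G is German's answer [4]. For $\min(m,n)=1$, Schleischitz [13] found the cases of equality and asked for sharp bounds in the other cases. For $m,n\ge2$, we know of no improvement on Theorem G.

We show that Theorem G is the beginning of a longer sequence of inequalities, and that this sequence leads to optimal bounds.

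**Definition 2.** *For $0<\alpha\le\beta<\infty$, put $\rho=\beta/\alpha$ and*
$$G_j=\sum_{0\le i<j}\rho^{i},\qquad G_j^*=\sum_{0\le i<j}\rho^{-i},\qquad u_\nu=\frac{\rho^\nu}{1+\beta},\quad u_{-\nu}=1-\frac{\beta\rho^{-\nu}}{1+\beta}\quad(\nu\ge0).$$
*Let $v_r$ be the $r$-th smallest term of $(u_\nu)_{\nu\in\mathbf Z}$, counted with multiplicity, and let $S_r=v_1+\dots+v_r$. Set*
$$\Omega_r=\frac{n-S_r}{m-r+S_r},\qquad \Omega(\alpha,\beta)=\max_{1\le r<d}\Omega_r,$$
*where $\Omega_r=+\infty$ if the denominator is not positive. An index $r$ with $1\le r<d$ is* admissible *if at least one of the following holds:*
$$G_{r-2}<\alpha,\qquad \alpha G^*_{r-1}<1,\qquad (r-2)\alpha<1. \tag{1.1}$$

**Theorem 1.** *If $\alpha=\hat\omega(\Theta)$ and $\beta=\omega(\Theta)$ are finite, then $\omega(\Theta^{\mathsf T})\ge\Omega_r$ for every admissible $r$.*

The indices $1$ and $2$ are always admissible, and they give exactly Theorem G. When $d\ge4$, the index $3$ is admissible unless $\alpha=1$. The gain can be large. For $m=n=2$ and $\beta=\alpha^2$, Theorem G gives $2\alpha-3+4/(\alpha+1)$, whereas $\Omega_3=\alpha^2$.

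Some restriction on $r$ is necessary. Take $m=2$, $n=3$, and let $\Theta$ be block diagonal, the blocks being a badly approximable number and a badly approximable column. Then $\alpha=\beta=1$ and $\omega(\Theta^{\mathsf T})=2$, while $\Omega_3=3$.

The best conceivable transfer inequality is given by the function
$$T(\alpha,\beta)=\inf\{\omega(\Theta^{\mathsf T}) : \hat\omega(\Theta)=\alpha,\ \omega(\Theta)=\beta\},$$
with $\inf\emptyset=+\infty$. Let $\mathcal R$ be the set of pairs with $m/n\le\alpha\le\beta<\infty$ and
$$\sum_{i=1}^d\min(v_i,\bar u)\ge n,\qquad\text{where }\ \bar u=\max(u_{-1},u_1). \tag{1.2}$$

**Theorem 2.** *Let $m/n\le\alpha\le\beta<\infty$.*

(i) *If $S_d\ge n$, some matrix has $\hat\omega(\Theta)=\alpha$, $\omega(\Theta)=\beta$ and $\omega(\Theta^{\mathsf T})=\Omega(\alpha,\beta)$.*

(ii) *On $\mathcal R$, Theorem 1 is optimal and $T=\Omega$.*

(iii) *If $m\ge2$, then $(\alpha,\beta)\in\mathcal R$ whenever $\beta\ge n\max(\alpha,\alpha^{m/(m-1)})$. If $\min(m,n)=1$, then $\mathcal R$ contains the pair of exponents of every $\Theta$ with $\omega(\Theta)<\infty$ whose entries, together with $1$, are linearly independent over $\mathbf Q$.*

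For $m,n\ge2$, every matrix satisfies $\beta\ge\frac12\max(\alpha,\alpha^{m/(m-1)})$; see the end of §5. The pairs not covered by Theorem 2 thus lie in a strip where $\beta$ is determined by $\alpha$ up to a factor $2n$.

The bounds of Theorem G are non-decreasing in $\alpha$ and $\beta$ once their maximum is taken, so they can be applied when only lower estimates for the exponents are known. The next result gives the best bound with this property over the whole range.

**Theorem 3.** *Let $m,n\ge2$. For all $m/n\le\alpha\le\beta<\infty$,*
$$\inf\{\omega(\Theta^{\mathsf T}) : \hat\omega(\Theta)\ge\alpha,\ \omega(\Theta)\ge\beta\}=\inf\{\Omega(\alpha,\beta') : \beta'\ge\beta,\ (\alpha,\beta')\in\mathcal R\}.$$

For instance, when $m=n=2$, condition (1.2) reads $\rho\ge2\alpha-1$. We obtain $\omega(\Theta^{\mathsf T})\ge2\alpha-2+1/\alpha$, which is sharp for every $\alpha\ge1$.

For two forms in two variables we determine $T$ everywhere.

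**Theorem 4.** *Let $m=n=2$ and $1\le\alpha\le\beta<\infty$. If $\beta\ge\alpha^2$, then*
$$T(\alpha,\beta)=\max\Big\{\frac{2\beta+1}{\beta+2},\ \frac{2\beta+1-\rho}{1+\rho},\ \frac{\beta+\alpha-\rho}{1+\rho-\alpha}\Big\}.$$
*If $\beta<\alpha^2$, put $\kappa=\alpha-1$, $g(t)=\kappa t+1$ and $f(t)=((\beta-\kappa)t-1)/\kappa$. Then $T(\alpha,\beta)$ is the minimum of $\alpha(1+\kappa s)t$ over the real numbers $s,t>0$ and the integers $N\ge0$ satisfying*
$$(\rho-\kappa)s\ge1,\qquad g^N(s)\le t\le f^N(s),\qquad (1-\kappa)t\le1,\qquad \alpha\kappa s+\frac1t\le\beta-\kappa. \tag{1.3}$$
*Here $f^N,g^N$ are iterates, and $T(\alpha,\beta)=+\infty$ if (1.3) has no solution.*

The unbounded integer $N$ cannot be avoided.

**Corollary.** *For $m=n=2$, the function $T$ is not semi-algebraic. Neither is the set of finite triples $(\hat\omega(\Theta),\omega(\Theta),\omega(\Theta^{\mathsf T}))$.*

Hence the optimal extension of the theorem of Bugeaud and Laurent to matrices cannot be written with finitely many polynomial inequalities. This contrasts with the case $d=3$; see [6, 12]. When $m,n\ge2$ and $d\ge5$, we do not determine $T$ at every point outside $\mathcal R$.

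Section 2 states the going-up estimates behind Theorems 1 and 3. Section 3 sets up a discrete model for the successive minima, which is used in Section 4 to prove these estimates. The results above are then derived in Sections 5 to 7.

## 2. Going-up transfers

For $q\ge0$, let $L_1(q)\le\dots\le L_d(q)$ be the logarithms of the successive minima, with respect to $\mathbf Z^d$, of the body $|\mathbf x|\le1$, $|\Theta\mathbf x-\mathbf y|\le e^{-q}$. Definition 1 and Mahler's duality give the standard formulas
$$\liminf\frac{L_1(q)}q=\frac1{1+\omega(\Theta)},\qquad \limsup\frac{L_1(q)}q=\frac1{1+\hat\omega(\Theta)},\qquad D:=\limsup\frac{L_d(q)}q=1-\frac1{1+\omega(\Theta^{\mathsf T})}. \tag{2.1}$$

**Definition 3.** *We write $\varphi_r$ and $\overline\varphi_r$ for the lower and upper limits of $(L_1(q)+\dots+L_r(q))/q$ as $q\to\infty$.*

These numbers play the part of the intermediate exponents in [1, 5]. Minkowski's second theorem gives $L_1+\dots+L_d=nq+O(1)$, so
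$$D\ge\frac{n-\varphi_r}{d-r}\qquad(1\le r<d). \tag{2.2}$$
In [1], the uniform exponent is used in the first step of the transfer only. The next theorem uses it in the later steps as well.

**Theorem 5 (Going-up transfer).** *Let $0<\alpha\le\hat\omega(\Theta)\le\omega(\Theta)\le\beta<\infty$ and $1\le t<d$.*

(a) *Suppose that $G_{t-1}<\alpha$. If $\beta=\omega(\Theta)$, then $\varphi_t\le u_0+\dots+u_{t-1}$. If $\alpha\ge1$, then*
$$\varphi_{t+1}\le u_{-1}+u_0+\dots+u_{t-1}.$$

(b) *Suppose that $\alpha G^*_{t-1}<1$. If $\beta=\omega(\Theta)$, then $\varphi_t\le u_{1-t}+\dots+u_0$. If $\alpha\le1$, then*
$$\overline\varphi_t\le t-1\qquad\text{or}\qquad\varphi_{t+1}\le u_{1-t}+\dots+u_0+u_1.$$

To compare these sums with $S_r$, note that $u_\nu$ and $u_{-\nu}$ are non-decreasing in $\nu\ge0$, and that every $v_r$ is less than $1$. For $i,j\ge0$ we also have
$$u_j-u_{-i}=\frac{(\rho-1)(G_j-\alpha G_i^*)}{1+\beta},\qquad \sum_{-i\le\nu<j}u_\nu=i+\frac{G_j-\alpha G_i^*}{1+\beta}. \tag{2.3}$$

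## 3. Templates

A *template* is a continuous piecewise linear map $P=(P_1,\dots,P_d)$ on a half-line $[q_0,\infty)$ with the following properties, where $F_j=P_1+\dots+P_j$:

- $P_1\le\dots\le P_d$, all slopes of the $P_j$ lie in $[0,1]$, and $F_d(q)=nq$;
- on every interval where $P_j<P_{j+1}$, the function $F_j$ is convex with integer slopes.

We use the following theorem of Das, Fishman, Simmons and Urbański [2, §4], which extends work of Schmidt and Summerer [14] and of Roy [11]. Our normalization differs from theirs by an affine change of variables.

**Theorem T.** *For every real matrix with $n$ rows and $m$ columns, there is a template at bounded distance from $(L_1,\dots,L_d)$. Conversely, every template is at bounded distance from the map $(L_1,\dots,L_d)$ of such a matrix.*

We may therefore replace $L$ by $P$ in §2.

It is convenient to have only the slopes $0$ and $1$. In the spirit of the particle picture in [2], consider $d$ points on a vertical line. At any time, $m$ of them are *resting* and $n$ are *rising* at unit speed, and their heights at time $q$ add up to $nq$. In an *exchange*, a resting point starts to rise, and a rising point which is at least as high comes to rest. We allow finitely many exchanges in bounded time, possibly several in succession at the same instant.

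The ordered heights form a template. Indeed, where $P_j<P_{j+1}$, the slope of $F_j$ counts the rising points among the lowest $j$, and an exchange cannot lower this count. We call such a template *elementary*. It extends backwards in time without exchanges, so the value of $q_0$ is immaterial.

Let $Y$ be the multiset of heights of the resting points. Let $Z$ be the multiset of the numbers $q-h$, where $h$ runs over the heights of the rising points. These multisets have equal sums and are constant between exchanges. An exchange at time $q$ takes $y\in Y$ and $z\in Z$ with $y+z\le q$, and replaces them by $q-z$ and $q-y$ respectively. In particular, $\min Y$ and $\max Z$ never decrease.

**Lemma 1.** *Every template is at bounded distance from an elementary one.*

**Proof.** Cut the half-line into intervals of length at most $1$ on which $P$ is linear. It suffices to construct an elementary template that agrees with $P$ at their endpoints.

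On one of these intervals, a maximal group of $k$ identical components has an integer total slope $i$. Give this group $i$ rising points and $j=k-i$ resting points. After rescaling, we must bring them all from height $0$ to height $i$ in time $i+j$. This is immediate if $ij=0$. Otherwise we use induction on $i+j$.

- If $i\le j$, wait for a time $i$ and exchange the $i$ rising points with resting ones. The former have arrived. What remains is the problem $(i,j-i)$.
- If $i>j$, wait for a time $j$ and exchange the $j$ resting points with rising ones. The former will arrive on time. What remains is the problem $(i-j,j)$.

At an endpoint, let $c(h)$ be the number of rising points of height at most $h$ required on the right, minus the number present on the left. By convexity, $c\ge0$. If $c\ne0$, let $h$ be the least height with $c(h)>0$, and let $h'>h$ be the least height with $c(h')=0$. There is a resting point at $h$ and a rising point at $h'$. Exchanging them lowers $c$ by one on $[h,h')$. We repeat this until $c=0$. ∎

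A *turning point* of an elementary template is a time at which the slope of $P_1$ changes from $0$ to $1$. We write it as $q=a+b$, with $a=P_1(q)$.

Our standing assumption on $\Theta$ means that $P_1\to\infty$. This is equivalent to $\min Y\to\infty$, because $P_1\le\min Y$, with equality wherever $P_1$ has slope $0$. As $P_1\le nq/d$, there are then infinitely many turning points, and $\liminf P_1(q)/q$ may be computed along them.

**Lemma 2.** *Let $P$ be an elementary template attached to $\Theta$. Then*
$$\hat\omega(\Theta)=\liminf\frac{\max Z}{\min Y},\qquad 1+\omega(\Theta)=\limsup\frac qy .$$
*If $\min Z\to\infty$, then also $1+\omega(\Theta^{\mathsf T})=\limsup q/z$. The lower limit is taken over the times between exchanges, and the upper limits over the exchanges $(q,y,z)$.*

**Proof.** At a large time $q$, put $y=\min Y$, $z=\max Z$ and $\tau=y+z$. Then
$$P_1(q)=\min(y,q-z)\le qy/(y+z).$$
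The first formula will follow from (2.1) once we show that $P_1(\tau)=y$.

If $\tau\le q$, then $P_1(q)=y$. During $[\tau,q]$ no rising point is below $y$, so $P_1$ cannot increase while it is less than $y$. If $\tau>q$, then $P_1(q)=q-z$. During $[q,\tau]$ no resting point is below $y$, so $P_1$ has slope $1$ until it reaches $y$. In both cases $P_1(\tau)=y$.

Every exchange has $y\ge P_1(q)$, and at each turning point some exchange has $y=P_1(q)$. This gives the second formula. For the third, apply the second to the template $(q-P_d,\dots,q-P_1)$, for which $m,n$ and $Y,Z$ are interchanged. ∎

Let $0<\alpha<\hat\omega(\Theta)$ and $1\le t<d$. Lemma 2 yields, for large $q$:
$$q-P_{t+1}(q)\ge\alpha P_1(q)\quad\text{if $F_t$ has slope $0$ on one side of $q$}, \tag{3.1}$$
$$q-P_1(q)\ge\alpha P_{t+1}(q)\quad\text{if $F_t$ has slope $t$ on one side of $q$}. \tag{3.2}$$
Indeed, the $t$ lowest points are all resting in the first case, and all rising in the second.

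## 4. Proof of Theorem 5

Fix an elementary template attached to $\Theta$, and put $F_t^*(q)=tq-F_t(q)$. The functions $P_j$ and $q-P_j$ are non-decreasing. The main step is an induction on $t$. For a single row or column, related inductions occur in the proofs of the Marnat–Moshchevitin inequality [7, 9, 10].

**Lemma 3.** *Let $0<\alpha<\hat\omega(\Theta)\le\omega(\Theta)<\beta$ and $1\le t<d$. At every sufficiently large turning point $q=a+b$,*
$$F_t(q)\le a+G_{t-1}b/\alpha\qquad\text{if }G_{t-1}<\alpha, \tag{4.1}$$
$$F_t^*(q)\ge b+\alpha G^*_{t-1}a\qquad\text{if }\alpha G^*_{t-1}<1. \tag{4.2}$$

**Proof.** Both statements are trivial for $t=1$. Let $t\ge2$ and assume them for $t-1$. By (2.1), large turning points satisfy $\alpha a\le b\le\beta a$.

*Proof of (4.1).* At large turning points, the induction hypothesis gives
$$F_{t-1}(q)\le G_{t-1}a\le\alpha q/(1+\alpha).$$
Since its slopes are integers, $F_{t-1}$ has slope $0$ on arbitrarily remote intervals. Given a large turning point $q$, let $q'>q$ be the first time at which $F_{t-1}$ has right slope $0$, and put $a'=P_1(q')$. The function $P_1$ is constant from $q'$ to the next turning point, so $F_{t-1}(q')\le G_{t-1}a'$.

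For $1\le i<t$, the right slope of $F_i$ is positive at $q$ and zero at $q'$. By the convexity condition, $P_i=P_{i+1}$ somewhere in $[q,q']$. Hence $P_{i+1}(q)\le P_i(q')$, and summing gives
$$F_t(q)\le a+G_{t-1}a'.$$
On the other hand, $F_{t-1}$ has slope at least $1$ on $[q,q']$. With (3.1), this gives
$$F_t(q)\le F_{t-1}(q')-(q'-q)+P_t(q')\le q-(\alpha-G_{t-1})a'.$$
The first estimate proves (4.1) when $a'\le b/\alpha$, and the second when $a'\ge b/\alpha$.

*Proof of (4.2).* If $F^*_{t-1}$ eventually has slope at least $1$, then $F_t^*(q)\ge a+b-O(1)$, which suffices. Otherwise, let $q'<q$ be the last time at which $F^*_{t-1}$ has left slope $0$. It tends to infinity with $q$. Put $b'=q'-P_1(q')$. The induction hypothesis, applied at the turning point preceding $q'$, gives
$$F^*_{t-1}(q')\ge(1+G^*_{t-2}/\rho)\,b'=G^*_{t-1}b'.$$

For $1\le i<t$, the left slope of $F_i$ is $i$ at $q'$ and less than $i$ at $q$. Hence $P_i=P_{i+1}$ somewhere in $[q',q]$, and $q-P_{i+1}(q)\ge q'-P_i(q')$. Summing gives
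$$F_t^*(q)\ge b+G^*_{t-1}b'.$$
Since $F^*_{t-1}$ has slope at least $1$ on $[q',q]$, we also get from (3.2)
$$F_t^*(q)\ge F^*_{t-1}(q')+(q-q')+q'-P_t(q')\ge q-(1/\alpha-G^*_{t-1})b'.$$
Use the first estimate when $b'\ge\alpha a$, and the second otherwise. ∎

Now let $\alpha,\beta$ be as in Theorem 5. Applying the above with $\alpha-\varepsilon$ and $\beta+\varepsilon$, we see that (3.1), (3.2), (4.1) and (4.2) hold up to $o(q)$. At a turning point, put $w=b/a$, so that $\alpha-o(1)\le w\le\beta+o(1)$.

If $\beta=\omega(\Theta)$, choose turning points with $w\to\beta$. Then (4.1), (4.2) and (2.3) give the first assertions of (a) and (b).

For the second assertion of (a), note that $\varphi_t<1$ by (4.1). Thus $F_t$ has right slope $0$ at arbitrarily large times $q'$. Let $q$ be the next turning point. Then $P_1(q')=a$, and (3.1) gives
$$q-P_{t+1}(q)\ge q'-P_{t+1}(q')\ge\alpha a-o(q).$$
Together with (4.1), this yields
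$$\frac{F_{t+1}(q)}q\le1+\frac{1-\alpha+G_{t-1}w/\alpha}{1+w}+o(1).$$
For $\alpha\ge1$ the main term is non-decreasing in $w$. Its value at $w=\beta$ is $u_{-1}+\dots+u_{t-1}$.

For the second assertion of (b), suppose that $\overline\varphi_t>t-1$. Then $F_t$ has left slope $t$ at arbitrarily large times $q'$. Let $q$ be the preceding turning point. Then $q'-P_1(q')=b$, and (3.2) gives $P_{t+1}(q)\le P_{t+1}(q')\le b/\alpha+o(b)$. Together with (4.2), this yields
$$\frac{F_{t+1}(q)}q\le t+\frac{(1/\alpha-1)w-\alpha G^*_{t-1}}{1+w}+o(1).$$
For $\alpha\le1$ the main term is non-decreasing in $w$. Its value at $w=\beta$ is $u_{1-t}+\dots+u_1$. ∎

## 5. Proofs of Theorems 1 and 2

Put $p_r=(n-S_r)/(d-r)$ for $0\le r<d$, so that $\Omega_r=p_r/(1-p_r)$ when $p_r<1$. Let $p=\max_r p_r$. If $\alpha\ge m/n$, then $v_1\le n/d$ and $p_0\le p_1$, so the index $0$ may be omitted from this maximum.

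**Proof of Theorem 1.** By (2.1) and (2.2), it is enough to show that $\varphi_r\le S_r$. This is clear for $r=1$. Let $r\ge2$. In each case below, the order of the $u_\nu$ is read off from (2.3).

Suppose that $\alpha\ge1$. Then (1.1) implies $G_{r-2}<\alpha$. If also $G_{r-1}<\alpha$, then $S_r=u_0+\dots+u_{r-1}$, and we apply Theorem 5(a) with $t=r$. Otherwise $S_r=u_{-1}+\dots+u_{r-2}$, and we apply it with $t=r-1$.

Suppose that $\alpha<1$. If $\alpha G^*_{r-1}<1$, then $S_r=u_{1-r}+\dots+u_0$, and we apply Theorem 5(b) with $t=r$. Otherwise (1.1) implies $\alpha G^*_{r-2}\le(r-2)\alpha<1$, and $S_r=u_{2-r}+\dots+u_1$. We apply Theorem 5(b) with $t=r-1$. The alternative $\overline\varphi_t\le t-1$ would give $t/(1+\alpha)\le t-1$, that is $(r-2)\alpha\ge1$, so it does not occur. ∎

For Theorem 2 we use the identity
$$\sum_{i=1}^d\min(v_i,x)=\min_{0\le r<d}\big(S_r+(d-r)x\big)\qquad(x\le v_d).$$
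Both sides increase strictly with $x$. Consequently, if $S_d\ge n$, then $p$ is characterized by
$$p\le v_d,\qquad\sum_{i=1}^d\min(v_i,p)=n. \tag{5.1}$$

**Proof of Theorem 2(i).** If $\rho=1$, then $S_d\ge n$ forces $\alpha=m/n$, and the template $P_j=nq/d$ is suitable. For $\rho>1$ we truncate a self-similar graph, of the kind called regular by Schmidt and Summerer [15]. Put
$$V_\nu(q)=\max(\rho^\nu,\ q-\beta\rho^\nu)\qquad(\nu\in\mathbf Z,\ q>0).$$
Then $V_{\nu+1}(\rho q)=\rho V_\nu(q)$ and $V_\nu(1+\beta)=(1+\beta)u_\nu$. By scaling, it suffices to compute on $I=[(1+\beta)/\rho,\,1+\beta]$. There $V_\nu=\rho^\nu$ for $\nu\ge0$, and $V_\nu=q-\beta\rho^\nu$ for $\nu<0$.

Let $v_r(q)$ be the $r$-th smallest of the $V_\nu(q)$, and let $S_r(q)$ be the sum of the $r$ smallest. The function $S_r(q)$ is concave on $I$. Hence $S_r(q)\ge qS_r$, with equality at both ends of $I$. Define
$$p(q)=\max_{0\le r<d}\frac{nq-S_r(q)}{d-r},\qquad P_j(q)=\min(v_j(q),p(q))\quad(1\le j\le d).$$
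As in (5.1), we have $F_d(q)=nq$ and $P_d(q)=p(q)$. The maximum of $P_d(q)/q$ is $p$.

On $I$ we have $v_1(q)=\min(1,q-\alpha)$. So $v_1(q)/q$ has minimum $1/(1+\beta)$ and maximum $1/(1+\alpha)$. Since $p(q)\ge nq/d\ge q/(1+\alpha)$, we have $P_1(q)=v_1(q)$. By Theorem T and (2.1), it remains to check that $P$ is a template on $[1,\infty)$.

On an interval where $P_j<P_{j+1}$, the function $F_j$ is a sum of $j$ fixed functions $V_\nu$. It is therefore convex with integer slopes.

To bound the slope of $p(q)$, consider a subinterval of $I$ on which $V_\nu(q)<p(q)$ exactly for $-i\le\nu<j$. Here $i,j\ge0$ and $i+j<d$. With $E=G_j-\alpha G_i^*$, we have
$$iq+E+(d-i-j)\,p(q)=nq,\qquad(\rho-1)E=\rho^j+\beta\rho^{-i}-(1+\beta). \tag{5.2}$$
The slope of $p(q)$ is $(n-i)/(d-i-j)$. It lies in $[0,1]$ provided that $i\le n$ and $j\le m$. Recall that $q\le1+\beta\le\rho q$.

- If $i>n$, then $V_{-i}<V_j$ gives $\rho^j+\beta\rho^{-i}>q$, hence $E>-q$. As $p(q)>0$, (5.2) gives $nq>(i-1)q$, a contradiction.
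- If $j>m$, then $V_{j-1}<p(q)\le V_{-i-1}<q$ gives $\rho^j+\beta\rho^{-i}<\rho q$, hence $E<q$. Now (5.2) gives $nq<(d-j+1)q$, a contradiction. ∎

**Proof of Theorem 2(ii).** By (5.1), condition (1.2) says that $S_d\ge n$ and $p\le\bar u$. Let $r$ be the number of terms $u_\nu<p$. Then $r<d$ and $p=p_r$. These terms are all less than $u_{-1}$, or all less than $u_1$. If $r=0$, replace it by $1$. By (2.3), one of the following holds:
$$G_{r-1}<\alpha\ \text{ and }\ S_r=u_0+\dots+u_{r-1};\qquad \alpha G^*_{r-1}<1\ \text{ and }\ S_r=u_{1-r}+\dots+u_0. \tag{5.3}$$
Thus $r$ is admissible, and Theorem 1 together with (i) gives $T=\Omega$. ∎

**Proof of Theorem 2(iii).** We first show that (1.2) holds whenever $G_m\ge n\alpha$ and $1+\beta\ge n\alpha$. Let $t\le m$ be the least index with $G_t\ge\alpha$. The sum in (1.2) is at least
$$\sum_{j=0}^{d-1}\min(u_j,u_{-1})=n+(m-t)+\frac{G_t-(d-t)\alpha}{1+\beta}.$$
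For $t=m$ this is at least $n$. For $t<m$ it is at least $n+(m-t)-(n+m-t-1)/n\ge n$.

If $m\ge2$ and $\rho\ge n\max(1,\alpha^{1/(m-1)})$, both conditions are satisfied.

For a row or column as in the statement, the theorem of Marnat and Moshchevitin [7] asserts that $G_m\ge\alpha$ if $n=1$, and that $\alpha G_n^*\le1$ if $m=1$. The first case has just been treated. In the second, $u_{-n}\le u_1$, and the sum in (1.2) is $u_{-n}+\dots+u_0\ge n$ by (2.3). ∎

**Remark.** Let $m,n\ge2$. Every template has $F_{m+1}\ge q-O(1)$, so $\varphi_{m+1}\ge1$. If $G_m<\alpha$, Theorem 5(a) would give $\varphi_{m+1}\le(1+\rho G_m)/(1+\beta)<1$. Hence the exponents of any matrix with $\beta<\infty$ satisfy $m\rho^{m-1}\ge G_m\ge\alpha$. This gives the lower bound for $\beta$ quoted after Theorem 2.

## 6. Proof of Theorem 3

By Theorem 2, the left-hand side is at most the right-hand side. For the converse, let $\hat\omega(\Theta)\ge\alpha$ and $\omega(\Theta)\ge\beta$.

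Let $\Phi(\beta')$ be the sum in (1.2) for the pair $(\alpha,\beta')$. It is continuous in $\beta'$. As $\beta'\to\infty$,
$$v_1\to0,\qquad v_2\to\min(1,1/\alpha),\qquad v_i\to1\ \ (i\ge3),\qquad u_{-1}\to1.$$
So $\Phi$ tends to a limit larger than $d-2\ge n$, and $(\alpha,\beta')\in\mathcal R$ for all large $\beta'$.

Suppose first that $\omega(\Theta)=\infty$, and choose turning points with $a/q\to0$. There $P_2\le q/\alpha+o(q)$ by (3.2), and $P_j\le q+O(1)$ for all $j$. Hence $\varphi_r\le\lim_{\beta'\to\infty}S_r$ for every $r$. By (2.2), $\omega(\Theta^{\mathsf T})\ge\lim_{\beta'\to\infty}\Omega(\alpha,\beta')$, as required.

We may now assume that $\omega(\Theta)=\beta$, since the right-hand side is non-decreasing in $\beta$. If $(\alpha,\beta)\in\mathcal R$, then (5.3), Theorem 5 and (2.2) give $D\ge p$, and we are done.

Otherwise, choose $\beta'>\beta$ with $\Phi(\beta')=n$. From here on, all the notation refers to the pair $(\alpha,\beta')\in\mathcal R$. Since $p\le\bar u$, it suffices to prove that $D\ge\bar u$. Let $t\ge1$ be the number of terms $u_\nu<\bar u$.

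*The case $\alpha>1$.* Here $\bar u=u_{-1}$, and the terms in question are $u_0,\dots,u_{t-1}$. By (2.3), $G_{t-1}<\alpha$ and $S_t<1$. If $t\ge d-1$, we would have $\Phi(\beta')<2\le n$. So $t\le d-2$ and $n=S_t+(d-t)\bar u$. Theorem 5(a) gives $\varphi_{t+1}\le S_t+\bar u$, and (2.2) gives $D\ge\bar u$.

*The case $\alpha\le1$.* Here $\bar u=u_1$, and the terms in question are $u_0,u_{-1},\dots$ By (2.3), each integer $k$ with $1\le k\le t$ satisfies $\alpha G^*_{k-1}<1$ and $S_k>k-1$. If $t\ge d-1$, we would have $\Phi(\beta')>d-2\ge n$. So again $t\le d-2$ and $n=S_t+(d-t)\bar u$. Theorem 5(b) gives $\varphi_t\le t-1<S_t$ or $\varphi_{t+1}\le S_t+\bar u$. In either case, (2.2) gives $D\ge\bar u$. ∎

## 7. Proof of Theorem 4 and of the Corollary

Let $m=n=2$. If $\rho\ge\alpha$, then (2.3) shows that $v_1,\dots,v_4$ are $u_0,u_1,u_{-1},u_{-2}$, and that $S_4\ge2$. The three numbers in the statement are $\Omega_1,\Omega_2,\Omega_3$. The index $3$ is admissible if $\alpha>1$, while $\Omega_3\le\Omega_2$ if $\alpha=1$. Theorems 1 and 2(i) now give the first assertion.

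From now on, $1<\alpha\le\beta<\alpha^2$, so that $\rho-\kappa<1$. Our analysis is in the spirit of Moshchevitin's study [8] of best approximations for forms in two variables, which bounds $\beta$ in terms of $\alpha$. We call $\alpha(1+\kappa s)t$ the *cost* of a solution of (1.3).

**Compactness.** We have
$$\rho x-g(x)=\kappa\,(f(x)-\rho x)=(\rho-\kappa)x-1,\qquad g(x)-x=1-(1-\kappa)x. \tag{7.1}$$
Assume the first three conditions of (1.3). Then $s>1$ and $f^j(s)\ge\rho^js$ for all $j$. Also $g(s)\ge s$. This is clear if $\kappa\ge1$; if $\kappa<1$, it holds because $g^N(s)$ does not exceed the fixed point $1/(1-\kappa)$ of $g$. So $g^j(s)$ is non-decreasing in $j$, and $t\ge s$. If $\rho>1$, we may therefore replace $N$ by $\min(N,\lceil\log t/\log\rho\rceil)$.

Adding the fourth condition gives $\beta>1+\alpha\kappa$, that is $\rho>1+\kappa^2/\alpha$. Consequently, solutions of bounded cost, for parameters tending to $(\alpha,\beta)$, may be taken with $N$ bounded. They then have a limit point which solves (1.3) for $(\alpha,\beta)$. In particular, the minimum in Theorem 4 exists whenever (1.3) is soluble.

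**The lower bound.** Let $\Theta$ have exponents $\alpha,\beta$, and suppose that $\gamma=\omega(\Theta^{\mathsf T})$ is finite. We must find a solution of cost at most $\gamma$. By compactness, we may slightly decrease $\alpha$ and slightly increase $\beta$ and $\gamma$. Then $\rho>1$, and an elementary template attached to $\Theta$ satisfies, for large $q$,
$$\max Z\ge\alpha\min Y,\qquad q\le(1+\beta)P_1,\qquad q\le(1+\gamma)(q-P_4).$$

By (4.1), $\varphi_2<1$. So $F_2$ is constant on infinitely many maximal intervals $[\eta,\theta]$ of positive length. On such an interval,
$$x=P_1,\qquad y=P_2,\qquad z=q-P_3,\qquad w=q-P_4$$
are constant, with $x+y=z+w$ and $z\ge\alpha x$. Let primes refer to the next interval. Since $F_2$ has slope at least $1$ on $[\theta,\eta']$,
$$\theta-x-y\ge\eta'-x'-y'\ge z'-x'\ge\kappa x'.$$
If $x'>x$, the slope of $F_1$ passes from $1$ to $0$. So $P_1=P_2$ somewhere in $[\theta,\eta']$, and $x'\ge y$. If $w'>w$, the slope of $F_3$ passes from $2$ to $1$. So $P_3=P_4$ somewhere in $[\theta,\eta']$, and $w'\ge z$.

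For each value of $x$, keep only the last interval with that value, and number the remaining intervals. Using $\theta\le(1+\beta)x$ and $\theta\le(1+\gamma)w$, we obtain
$$\max(x_i,\ w_i+\kappa x_i)\le y_i\le x_{i+1},\qquad y_i+\kappa x_{i+1}\le\beta x_i, \tag{7.2}$$
$$\alpha x_i+\kappa x_{i+1}\le\gamma w_i,\qquad\text{and}\qquad w_{i+1}=w_i\ \text{ or }\ w_{i+1}\ge\alpha x_i. \tag{7.3}$$
In particular, $w_i\to\infty$.

Put $\lambda_i=x_{i+1}/x_i$, and define $t_i$ by $1/t_i=\max(w_i/x_i,\,1-\kappa)$. By (7.2),
$$g(t_i)\le\lambda_it_i\le f(t_i).$$
Hence $(\rho-\kappa)t_i\ge1$ by (7.1). Moreover $(1-\kappa)t_i\le1$ and $1<t_i\le\gamma$.

Suppose that $w_{i+1}=w_i$. Then $t_{i+1}\le\lambda_it_i$. Also, both $w_i/x_{i+1}$ and $1-\kappa$ are at most $1/g(t_i)$. Therefore
$$g(t_i)\le t_{i+1}\le f(t_i).$$
Suppose instead that $w_{i+1}>w_i$. Then $\lambda_i\ge\alpha t_{i+1}$, and (7.2), (7.3) give
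$$\alpha\kappa t_{i+1}+1/t_i\le\beta-\kappa,\qquad\alpha(1+\kappa t_{i+1})t_i\le\gamma. \tag{7.4}$$

Split the indices into maximal runs on which $w_i$ is constant. Let $\sigma_k$ and $\tau_k$ be the first and last values of $t_i$ in the $k$-th run. The pair $(\sigma_k,\tau_k)$ satisfies the first three conditions of (1.3), with an integer $N$ that may be taken bounded. Since $(\sigma_k)$ is bounded, $\limsup(\sigma_{k+1}-\sigma_k)\ge0$. So a subsequence of $(\sigma_k,\tau_k,\sigma_{k+1})$ converges to some $(s,t,s')$ with $s'\ge s$. By (7.4), the pair $(s,t)$ gives a solution of (1.3) of cost at most $\gamma$.

**The construction.** Let $(s,t,N)$ be a solution of minimal cost. Iterating a suitable convex combination of $f$ and $g$, we find $t_0=s,t_1,\dots,t_N=t$ with $g(t_i)\le t_{i+1}\le f(t_i)$. All of these satisfy $t_i\ge s>1$. By descending induction, they also satisfy $(1-\kappa)t_i\le1$.

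Extend $(t_i)$ with period $N+1$, and call $i$ *final* if $i\equiv N\pmod{N+1}$. Put $\lambda_i=\alpha s$ for final $i$, and $\lambda_i=t_{i+1}/t_i$ otherwise. Define
$$x_0=1,\qquad x_{i+1}=\lambda_ix_i,\qquad w_i=x_i/t_i,\qquad y_i=w_i+\kappa x_i.$$
Then (7.2) holds; for final $i$, use $\kappa+1/t<\alpha s$ and the last condition of (1.3). We have $w_{i+1}=\alpha x_i$ for final $i$, and $w_{i+1}=w_i$ otherwise. All three sequences tend to infinity.

We build an elementary template passing through the states
$$Y=\{x_i,y_i\},\qquad Z=\{w_i,\alpha x_i\}. \tag{7.5}$$
Put $\theta_i=x_i+y_i+\kappa x_{i+1}$, so that $\theta_i\ge(1+\alpha)x_i$. At time $\theta_i$, exchange $x_i$ with $w_i$ if $i$ is final, and with $\alpha x_i$ otherwise. In both cases we reach
$$Y=\{h,y_{i+1}\},\qquad Z=\{w_{i+1},\,h+\kappa x_{i+1}\},$$
with $h=y_i$. Next, raise $h$ to $x_{i+1}$ in finitely many steps $h\to h'$, with $h<h'\le h+1$. Each step is the exchange of $h$ and $h+\kappa x_{i+1}$ at time $h+h'+\kappa x_{i+1}$. These times increase and lie in $[\theta_i,(1+\alpha)x_{i+1}]$. We arrive at the state (7.5) for $i+1$.

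Let $\Theta$ be a matrix attached to this template. We compute its exponents by Lemma 2.

The ratio $\max Z/\min Y$ is always at least $\alpha$. It equals $\alpha$ in the state (7.5), which lasts a positive time when $i$ is final. Thus $\hat\omega(\Theta)=\alpha$.

The small steps have $q/y\le\theta_i/x_i+o(1)$ and $q/z\le2+o(1)$, so they do not affect the other two exponents. The exchange at $\theta_i$ has $q/z=1+y_{i+1}/z$, with $z\ge w_i$. Within a period, this is largest at the final index. Hence
$$\omega(\Theta^{\mathsf T})=\alpha(1+\kappa s)t,\qquad\omega(\Theta)=\max_i\frac{y_i+\kappa x_{i+1}}{x_i}\le\beta.$$

Suppose that $\omega(\Theta)<\beta$. Then $t_{i+1}<f(t_i)$ for $i<N$, and the last condition of (1.3) is strict. So is the first, because $\alpha y_0\le y_0+\kappa x_1<\beta x_0$. We could then decrease $s$ slightly, together with $t$ if $N=0$, and obtain a solution of lower cost. This is impossible, so $\omega(\Theta)=\beta$. Theorem 4 is proved. ∎

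**Proof of the Corollary.** For $\alpha\ge2$, let $A_\alpha$ be the set of finite values of $T(\alpha,\beta)$ with $\beta<\alpha^2$. The third condition of (1.3) is now automatic. The function
$$\delta(\beta)=\beta-\kappa-\frac{\alpha\kappa}{\rho-\kappa}$$
increases from $-\infty$ to $1$ on $(\alpha\kappa,\alpha^2)$. Where $\delta>0$, the choice $s=1/(\rho-\kappa)$, $t=g^N(s)$ solves (1.3) for large $N$, and every solution has $t\ge1/\delta$. Hence $A_\alpha$ is unbounded.

On the other hand, $\beta-\kappa<\alpha\kappa+1$. So every solution of (1.3) satisfies
$$1<s<1+\frac1{\alpha\kappa},\qquad\kappa^N\le t\le\Big(\alpha+\frac1\kappa\Big)^Ns.$$
It follows that
$$A_\alpha\subset\bigcup_{k\ge2}\big[(\alpha-1)^k,(\alpha+1)^k\big]. \tag{7.6}$$

Suppose that $T$ is semi-algebraic. Then each $A_\alpha$, being unbounded, contains a half-line, and $c(\alpha)=\sup(\mathbf R\setminus A_\alpha)$ is a finite semi-algebraic function. So there is an integer $K$ such that $c(\alpha)\le\alpha^K$ for large $\alpha$. This gives $\alpha^{K+1/2}\in A_\alpha$, which contradicts (7.6) when $\alpha$ is large.

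Finally, if the set of finite triples were semi-algebraic, then $T$ would be too, by the Tarski–Seidenberg theorem. ∎
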